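\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Pf}{\mathsf{Pf}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
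\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{conjectureA}[theoremA]{Conjecture}

\begin{document}

\title[Noetherianity and identities of solvable Lie algebras]{On Noetherianity of relatively free Lie algebras and identities of three-step solvable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Lie algebra over a field of characteristic zero has a finite basis of identities if its second derived ideal is nilpotent and it satisfies a standard identity. In particular, every finitely generated solvable Lie algebra of derived length three has a finite basis of identities, and so does every Lie algebra of vector fields with nilpotent second derived ideal. More generally, all tensor powers of the corresponding relatively free algebras of countable rank are Noetherian with respect to substitutions. The main tool is a Serre vanishing theorem on Grassmannians which is uniform in the number of variables.
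\end{abstract}

\maketitle

{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

This paper deals with Specht's problem for Lie algebras: do all identities of a given algebra follow from finitely many of them? Throughout, $\Bbbk$ is a field of characteristic zero. Feigin, Kanel-Belov and Khoroshkin~\cite{FKK} proved that tensor products of modules of tensor fields are Noetherian over the Lie algebra of polynomial vector fields $\cW_n$, and deduced a commutative analogue of the Specht property. We prove a Noetherianity theorem for Lie substitutions, and obtain the Specht property itself for a new class of Lie algebras.

Put $\St_k=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)x_{\sigma(1)}\cdots x_{\sigma(k)}$. A Lie algebra \emph{satisfies a standard identity} if $\St_k(\operatorname{ad}x_1,\ldots,\operatorname{ad}x_k)=0$ on it for some $k$. Let $F$ be the free Lie algebra of countable rank, and let $F_{c,m}$ be its quotient by the standard identity with $k=2m$ and by the term $\gamma_{c+1}(F'')$ of the lower central series of the second derived ideal. Our main result is the following.

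\begin{theoremA}[Theorem~\ref{thm::free}]\label{thmA}
For all $c,m,r$, the subspaces of $F_{c,m}^{\otimes r}$ which are stable under the diagonal action of the endomorphisms of $F$ satisfy the ascending chain condition.
\end{theoremA}

The case $r=1$ gives a finite basis theorem.

\begin{theoremA}[Corollary~\ref{cor::basis}]\label{thmB}
Let $\fg$ be a Lie algebra which satisfies a standard identity, and suppose that $\fg''$ is nilpotent. Then $\fg$ has a finite basis of identities.
\end{theoremA}

The standard identity holds automatically in two important situations.

\begin{theoremA}[Corollary~\ref{cor::fg}]\label{thmC}
Let $\fg''$ be nilpotent, and let $\fg$ be either finitely generated or a subalgebra of $\cW_n$. Then the variety generated by $\fg$ and all its subvarieties are finitely based. In particular, this holds for every finitely generated solvable Lie algebra of derived length three.
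\end{theoremA}

For associative algebras Specht's problem was solved by Kemer~\cite{Kemer}. For Lie algebras the answer is negative in positive characteristic and unknown in characteristic zero; see the survey~\cite{Drensky}. The closest earlier results known to us are those of Krasil'nikov~\cite{Kras}, for algebras with nilpotent $\fg'$, and of Iltyakov~\cite{Ilt}, for finite-dimensional algebras and, more generally, finitely generated algebras whose adjoint associative algebra is PI. An algebra with nilpotent $\fg'$ satisfies a standard identity, so Theorem~\ref{thmB} extends Krasil'nikov's theorem by one step of the derived series. Zaicev~\cite{Zaicev} showed that finitely generated three-step solvable algebras generate varieties of exponential growth. A basis of identities of $\cW_1$ was found very recently, see~\cite{DPWZ} and the independent work of Hao and Chen cited there.

We stress that Theorem~\ref{thmC} concerns identities in arbitrarily many variables, and that Kemer's reduction to finitely generated superalgebras is not available here. Indeed, consider the three-step solvable subalgebra $\Bbbk\partial_s\oplus\Bbbk[s]t\partial_t\oplus\Bbbk[s]\partial_t$ of $\cW_2$. Multiplication of $\partial_t$ by any power of the Wronskian of any number of functions of $s$ is the value of a Lie polynomial. Hence the cocharacter of this algebra lies in no hook.

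Our proof shares its outline with~\cite{FKK}. We describe a submodule away from a degenerate locus, prove a statement of Artin--Rees type, and use induction on the degenerate locus. The difficulty is that no Noetherian commutative overring is at hand, so the Artin--Rees statement needs a proof of its own. We derive it by comparing two estimates. The $j$-th syzygies of a generic submodule have size at most linear in $j$, whereas a homogeneous bundle on a Grassmannian must have size at least $jw/n$ to have $j$-th cohomology after the twist by $\cO(w)$.

Several ingredients are borrowed. The use of Higman's lemma goes back to Cohen~\cite{Cohen}; see~\cite{NR} for modules. Grassmannians and Bott's theorem are used in a similar way by Sam and Snowden~\cite{SS} for algebras generated in degree one. Rank conditions are removed by reductive invariant theory, as, for example, in~\cite{Kho}.

Our results fall short of the general problem, and also of the finite basis problem for $\cW_n$ itself. At the next step of the derived series the bundles which arise are no longer polynomial, and the second estimate above fails. We conclude the Introduction with the statement that we expect but do not prove.

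\begin{conjectureA}
Every Lie algebra satisfying a standard identity has a finite basis of identities.
\end{conjectureA}

\subsection{Structure of the paper}
In Section~\ref{sec::notation} we introduce a family of commutative algebras $\cS_n$ attached to the free metabelian Lie algebra, and the related bundles on Grassmannians. Section~\ref{sec::Noether} contains the main technical result, Theorem~\ref{thm::main}, on the Noetherianity of $\cS_n$-modules. In Section~\ref{sec::appl} we apply it to the symmetric algebra of the free metabelian Lie algebra, and then to identities.

\section{The free metabelian Lie algebra and Grassmannians}\label{sec::notation}

\subsection{General framework}
All our objects are direct sums of polynomial functors of a finite-dimensional vector space $V$, and all subobjects are subfunctors. A subfunctor is determined by its multilinear components, and also by its value on a space of countable dimension.

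An object is called \emph{Noetherian} if its submodules, in a sense specified each time, satisfy the ascending chain condition. This property passes to subquotients and to finite extensions. It also passes from an associated graded object to a filtered one, provided that the leading terms of a submodule form a submodule. Our filtrations are indexed by a well-ordered set in each degree, so that taking leading terms preserves strict inclusions.

We use the following two classical facts repeatedly. First, for a commutative algebra $S$ the invariants $(S^{\otimes k})^{S_k}$ are generated by the sums $\sum_i a^{(i)}$, where $a^{(i)}$ is $a\in S$ placed in the $i$-th factor (Newton's formulas). Second, the Reynolds operator gives the following.

\begin{lemma}\label{lem::Reynolds}
Let a reductive group $G$ act rationally on a commutative algebra $S$ and on an $S$-module $M$, and let $N\subset M^G$ be an $S^G$-submodule. Then $(SN)^G=N$. If $N$ is stable under a derivation of the pair $(S,M)$, then so is $SN$.
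\end{lemma}

\subsection{The algebras $\cS_n$}
Put $A=\Sym V$ and $\Omega=A\otimes V$, and write the elements of $\Omega$ as sums of terms $a\,dv$. Let $T$ be the kernel of the multiplication $\Omega\to A$. As an $A$-module, $T$ is generated by the elements $[x,y]=x\,dy-y\,dx$, $x,y\in V$, which satisfy the Jacobi relations $x[y,z]+y[z,x]+z[x,y]=0$. It is graded by \emph{level}: $T_\ell=T\cap(\Sym^{\ell+1}V\otimes V)$. Thus $T_0=\Lambda^2V$, and we put $T_+=\bigoplus_{\ell\ge1}T_\ell$. The free metabelian Lie algebra on $V$ is $L=V\oplus T$, with $L'=T$.

Let $\cE$ be the space of $A$-linear endomorphisms of $\Omega$ spanned by those with image in $T$ and by the multiplications by elements of the augmentation ideal $A_+$. Every $\phi\in\cE$ maps $T$ to $T_+$, and $\phi|_T$ is the restriction of a derivation of $L$ which sends $V$ to $T$. Indeed, if $\phi(\Omega)\subset T$, this derivation is $v\mapsto\phi(dv)$. Multiplication by $ax$, $x\in V$, agrees on $T$ with the map $dv\mapsto a[x,v]$.

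In a tensor expression, the factors equal to $\Omega$, $T$, $T_+$ or to their quotients will be called \emph{legs}. For $\phi\in\cE$, let $D_\phi$ be the derivation which acts by $\phi$ on every leg and by zero on all other factors.

Fix finite-dimensional spaces $E_0,E$ and put $B=\Sym(V\otimes E_0)$. Let $J_n\subset B\otimes\Sym(T_+\otimes E)$ be the ideal generated by the determinants
\begin{equation}\label{eq::det}
\det(x_at_b)_{1\le a,b\le n},\qquad x_a\in V,\quad t_b\in T\otimes E .
\end{equation}
It is stable under all $D_\phi$, since the maps $\phi$ are $A$-linear.

\begin{definition}
Put $\cS_n=\bigl(B\otimes\Sym(T_+\otimes E)\bigr)/J_{n+1}$. A \emph{standard module} is $\cS_n\otimes V^{\otimes p}\otimes T^{\otimes r}$. The legs inside the symmetric algebra are called \emph{inner}. A \emph{submodule} is a subfunctor which is graded by the number of inner legs and is stable under $\cS_n$ and under all $D_\phi$.
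\end{definition}

The algebra $\cS_n$ has an invariant-theoretic description. Let $C=\Bbbk[\xi_1,\ldots,\xi_n]$, and let $R=\Sym(V\otimes\Bbbk^{n*})$, with generators $a_i(v)$. Define $A\to R\otimes C$ by $v\mapsto\sum_ia_i(v)\xi_i$, and put $T_R=(R\otimes C)\otimes_AT$. We give $\xi_i$ level one and $R$ level zero, and denote by $T_{R,+}$ the part of positive level.

\begin{lemma}\label{lem::invariants}
We have $\cS_n=B\otimes\Sym_R(T_{R,+}\otimes E)^{\GL_n}$.
\end{lemma}
\begin{proof}
By the fundamental theorems of invariant theory, $(R\otimes C^{\otimes k})^{\GL_n}=A^{\otimes k}/\mathfrak d$, where $\mathfrak d$ is generated by the minors of size $n+1$. Hence the invariants of the $k$-th tensor power of $T_R$ over $R$ are $T^{\otimes k}/\mathfrak dT^{\otimes k}$. It remains to keep the components of positive level in every leg, to tensor with $E^{\otimes k}$ and to symmetrize.
\end{proof}

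Let $\cP=\bigoplus_w\cP_w=R^{\mathsf{SL}_n}$ be the Pl\"ucker algebra, with $\cP_1=\Lambda^nV$. When the number of legs is bounded, Noetherianity is elementary.

\begin{lemma}\label{lem::bounded}
Let $M=\cP\otimes B\otimes V^{\otimes p}\otimes T^{\otimes k}$, and let $\cA$ be the commutative algebra generated by $\cP$, $B$ and the operators $D_a$, $a\in A_+$. There is a finite-dimensional $V_0$ such that subfunctors of $M$ are determined by their values on $V_0$. The module $M(V_0)$ is finitely generated over the finitely generated algebra $\cA(V_0)$. The same holds without the factor $\cP$.
\end{lemma}
\begin{proof}
The Young diagrams occurring in $M$ have at most $n+\dim E_0+p+2k$ rows. The operators $D_a$ generate $(A^{\otimes k})^{S_k}$, over which $T^{\otimes k}$ is finite.
\end{proof}

\subsection{Bundles on the Grassmannian}\label{sec::Gr}
Let $\Gr$ be the Grassmannian of $n$-dimensional quotients of $V$, with the tautological sequence $0\to\cY\to V\otimes\cO\to\cQ\to0$ and $\cO(1)=\det\cQ$. We fix a base point, writing $V=Q\oplus Y$ with $\dim Q=n$, and identify $\Sym Q$ with $C$. Its augmentation ideal is denoted by $\fm$. Homogeneous bundles are the same as representations of the stabilizer $P\subset\GL(V)$ of $Y$, and we often use one symbol for both. All bundles below are direct sums of bundles of finite rank.

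We say that a bundle has \emph{size at most $m$} if it is a direct sum of bundles of the form $X_0\otimes X$, where $X_0$ is trivial and $X$ is homogeneous with composition factors $S_\alpha\cQ\otimes S_\mu\cY$ such that $\alpha,\mu$ are partitions and $|\mu|\le m$. Sizes add under tensor products.

\begin{lemma}\label{lem::Bott}
If $X$ has size at most $m$ and $w\ge1$, then $H^q(\Gr,X(w))=0$ whenever $qw>nm$.
\end{lemma}
\begin{proof}
By Bott's theorem~\cite[Chapter~4]{Weyman}, the bundle $S_\alpha\cQ\otimes S_\mu\cY\otimes\cO(w)$ has cohomology in at most one degree. This degree is the number of inversions in the sequence $(\alpha_1+w,\ldots,\alpha_n+w,\mu_1,\mu_2,\ldots)+\rho$. An entry $\mu_j$ takes part in at most $n$ inversions, and in none unless $\mu_j>w$. There are at most $m/w$ such entries.
\end{proof}

Put $\Omega^\circ=\Omega/Y\Omega=C\otimes V$, and let $T^\circ$, $T^\circ_+$ be the images of $T$, $T_+$ in $\Omega^\circ$. The space $\cE$ acts on all three. As $\GL(Y)$-modules,
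\begin{equation}\label{eq::split}
T^\circ=(Y\otimes\fm)\oplus T(Q),\qquad T^\circ_+=(Y\otimes\fm^2)\oplus T_+(Q).
\end{equation}
In the exact sequence $0\to T\to\Omega\to A\to\Bbbk\to0$ the two middle terms are free over $\Sym Y$. Therefore $\Tor_i^{\Sym Y}(T,\Bbbk)=\Lambda^{i+2}Y$ for $i\ge1$, and the kernel of $T/YT\to T^\circ$ is $\Lambda^2Y$. So for each $\ell\ge0$ the Koszul complex gives an exact sequence of bundles
\begin{equation}\label{eq::resolution}
0\to\Lambda^{\ell+2}\cY\to\Lambda^\ell\cY\otimes T_0\to\cdots\to\cY\otimes T_{\ell-1}\to T_\ell\otimes\cO\to T_\ell^\circ\to0 .
\end{equation}
Let $E'$ be one more finite-dimensional space, and put
\begin{gather*}
\fu=(V\otimes E_0)\oplus(T_+\otimes E)\oplus(T\otimes E'),\qquad \cU=\Sym\fu,\\
\fa=(V\otimes E_0)\oplus(T^\circ_+\otimes E)\oplus(T^\circ\otimes E'),\qquad \cG=\Sym\fa .
\end{gather*}
The legs in $\cU$ and $\cG$ are again called inner. By~\eqref{eq::resolution}, the kernel $K$ of $\fu\otimes\cO\to\fa$ has a left resolution whose $i$-th term, $i\ge0$, has size at most $i+2$.

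\begin{lemma}\label{lem::sections}
For $w>4n$ the space $H^0(\Gr,\cG(w))$ is the quotient of $\cP_w\otimes\cU$ by the degree $w$ part of the ideal of $\cP\otimes\cU$ generated by the images of the maps
\begin{align*}
\Lambda^{n+1}V\otimes T\otimes(E\oplus E')&\to\Lambda^nV\otimes V\otimes T\otimes(E\oplus E')\to\cP_1\otimes\fu,\\
\Lambda^{n+2}V\otimes E'&\to\Lambda^nV\otimes\Lambda^2V\otimes E'\subset\cP_1\otimes\fu .
\end{align*}
\end{lemma}
\begin{proof}
The symmetric algebra of the resolution of $\fa$ given by~\eqref{eq::resolution} is a resolution $X_\bullet\to\cG$, in which $X_0=\cU\otimes\cO$ and $X_i$ has size at most $2i$. By Lemma~\ref{lem::Bott}, $H^q(X_i(w))=0$ for $q\ge\max(1,i-1)$. Hence $H^0(\cG(w))$ is the cokernel of $H^0(X_1(w))\to H^0(X_0(w))$. The term $X_1$ is a sum of trivial bundles tensored with $\cY$ or $\Lambda^2\cY$. Finally, $H^0(\Lambda^j\cY(w))$ is irreducible or zero, and so it is the image of $\cP_{w-1}\otimes\Lambda^{n+j}V$.
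\end{proof}

\section{Noetherianity of standard modules}\label{sec::Noether}

\subsection{The statement and the strategy of the proof}
This section is devoted to the following result.

\begin{theorem}\label{thm::main}
Every standard module $\cS_n\otimes V^{\otimes p}\otimes T^{\otimes r}$ is Noetherian.
\end{theorem}

We argue by induction on $n$, in three steps.
\begin{enumerate}[label=(\arabic*)]
\item \emph{The fibre.} By~\eqref{eq::split}, at a point of $\Gr$ each inner leg contains at most one variable from $Y$. This makes Higman's lemma applicable and gives a linear bound on syzygies (Subsections~\ref{sec::words} and~\ref{sec::fibre}).
\item \emph{Vanishing.} This bound and Lemma~\ref{lem::Bott} show that a generic submodule has no higher cohomology after a large twist, and that its sections are generated by sections with boundedly many legs (Subsection~\ref{sec::vanishing}).
\item \emph{The Rees module.} Applied to the powers of $J_n$, the second step shows that a chain of submodules stabilizes inside $J_n^cM$. The quotient $M/J_n^cM$ is built from standard modules over $\cS_{n-1}$ (Subsection~\ref{sec::Rees}).
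\end{enumerate}

\subsection{A linear bound on syzygies}\label{sec::words}
Let $W_1,W_2$ be finitely generated $C$-modules, $E_1$ a finite-dimensional space, and $R_0$ a polynomial ring in finitely many variables. Consider the functors of two spaces $Y,Z$
$$
\cA_Y=\Sym\bigl(Y\otimes(E_1\oplus W_1)\bigr),\qquad \cA=R_0\otimes\cA_Y\otimes\Sym(Z\otimes W_2),
$$
and let $M$ be a finite direct sum of modules $\cA\otimes Y^{\otimes p}\otimes(Y\otimes C)^{\otimes s}\otimes(Z\otimes C)^{\otimes t}$. The Lie algebra $\fgl(Y)\otimes\fm$ acts by derivations, through the factors $Y\otimes W_1$ and $Y\otimes C$. Similarly, $\fgl(Z)\otimes\fm$ acts through $Z\otimes W_2$ and $Z\otimes C$. In this subsection a submodule is a subfunctor stable under $\cA$ and under these two Lie algebras.

\begin{lemma}\label{lem::words}
The module $M$ is Noetherian. For every submodule $N$ there is $g$ such that $N$ is generated over $\cA$ by its components of degree at most $g$ in $Y$ and $Z$, and $\Tor_j^{\cA_Y}(N,\Bbbk)$ has degree at most $g(j+1)$ in $Y$ for all $j$.
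\end{lemma}
\begin{proof}
First, we may assume that $W_1,W_2$ are free. Indeed, after replacing them by free covers, $N$ becomes a quotient of two submodules, and the long exact sequence gives the bound on $\Tor$ over the enlarged algebra $\cA_Y$. The latter $\Tor$ is the tensor product of the original one and an exterior algebra.

The multilinear components of $M$ now have a monomial basis. A monomial consists of the number of a summand, a monomial of $R_0$, and two words, indexed by the ordered bases of $Y$ and $Z$. Each letter has one of finitely many colours, recording the generator or tensor factor it comes from. The letters coming from $C$-modules also have an exponent in $\mathbb N^n$. The colours of the factors outside $\cA$ are \emph{special}, and each of them occurs exactly once. The other letters are \emph{ordinary}. We order the monomials of a multilinear component by the summand, then lexicographically by the colours, then lexicographically by all exponents, including those of $R_0$. This is a well-order.

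The set of leading monomials of $N$ is closed under three operations:
\begin{itemize}
\item multiplication by a variable of $R_0$;
\item insertion of an ordinary letter at any place (renumber the basis increasingly and multiply);
\item raising the exponent of the letter in a position $\pi$.
\end{itemize}
For the last one apply $e_{\pi\pi}\otimes\xi_i$, where $e_{\pi\pi}$ is a matrix unit. It kills the monomials without an exponent in position $\pi$, and preserves the order of the others. By the lemmas of Dickson and Higman~\cite{Higman}, these operations define a well-quasi-order on monomials. Hence the leading monomials of $N$ are generated by finitely many of them, with words of length at most some $g_0$. This proves Noetherianity. Since exponents can be raised before the letters are inserted, it also proves the assertion about generators.

Next, filter the multilinear components of the Koszul complex $N\otimes\Lambda^\bullet\bigl(Y\otimes(E_1\oplus W_1)\bigr)$ by monomials, placing the exterior factors in their positions in the word. The associated graded complex is a direct sum over monomials $u$. Let $\Pi$ be the set of positions of the ordinary letters in the $Y$-word of $u$. Consider the subsets $G\subset\Pi$ such that deleting $\Pi\setminus G$ from $u$ leaves a leading monomial of $N$. The products $\prod_{\pi\in G}t_\pi$ generate a squarefree ideal $I_u\subset\Bbbk[t_\pi:\pi\in\Pi]$, and this ideal is generated in degrees at most $g_0$. The summand indexed by $u$ is the component of multidegree $(1,\ldots,1)$ of the Koszul complex of $I_u$. By the Taylor resolution, its $j$-th homology vanishes if $|\Pi|>g_0(j+1)$. The number of special letters is bounded, and the lemma follows.
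\end{proof}

\subsection{Modules in the fibre}\label{sec::fibre}
We return to the notation of Subsection~\ref{sec::Gr}. A \emph{fibre module} is
$$
M=\cG\otimes X\otimes\Omega^{\otimes r}\otimes(\Omega^\circ)^{\otimes s},
$$
where $X$ is a tensor product of copies of $V$ and of symmetric powers of $Y$. It is a functor of $Y$. A \emph{submodule} $N\subset M$ is a $P$-stable subfunctor which is graded by the number of inner legs and is stable under $\cG$ and under all $D_\phi$.

We call $N$ \emph{separated} if it is stable under multiplication by the ideal $YA$ in each of the $r$ legs $\Omega$ individually. Such a leg is \emph{free} for $N$ if $N$ is stable under multiplication by all of $A$ in this leg.

\begin{lemma}\label{lem::fibre}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Separated submodules of $M$ satisfy the ascending chain condition. So do the separated $\Sym Y$-submodules of $M\otimes\Sym Y$.
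\item Let all $r$ legs be free for $N$, so that $N$ is a module over $\cG'=\cG\otimes A^{\otimes r}$. Then there is $g$ such that $\Tor_j^{\cG'}(N,\Bbbk)$ has degree at most $g(j+1)$ in $Y$ for all $j$, and $\Tor_0^{\cG'}(N,\Bbbk)$ involves at most $g$ inner legs.
\end{enumerate}
\end{lemma}
\begin{proof}
We reduce both assertions to Lemma~\ref{lem::words}. Write $\Omega=\Sym Y\otimes\Omega^\circ$. For a separated submodule the $r$ factors $\Sym Y$, and the additional one in (a), can be included in $\Sym(Y\otimes E_1)$, together with $\Sym(Y\otimes E_0)$. We take $R_0=\Sym(Q\otimes E_0)$.

Every leg is now the sum of a part spanned by terms with $dy$, $y\in Y$, and a part spanned by terms with $dx$, $x\in Q$; see~\eqref{eq::split}. Call them $Y$-legs and $Q$-legs. Pass to the leading terms with the largest number of $Y$-legs. For $c\in C$, $x\in Q$ and basis vectors $y,y'\in Y$, the space $\cE$ contains the map
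$$
dy\mapsto c\,(x\,dy'-y'dx),
$$
which kills the differentials of the other basis vectors of $V$. Its leading term is $dy\mapsto cx\,dy'$. So $\gr N$ is stable under $\fgl(Y)\otimes\fm$, acting on the $Y$-legs. Subtracting the action of $1\otimes c$ from $D_c$, we see that $\gr N$ is also stable under the derivation which multiplies only the $Q$-legs by $c\in\fm$. Moreover, $\gr N$ is graded by the number of $Q$-legs.

Next, tensor every $Q$-leg with a new space $Z$. We obtain a direct summand of a module as in Subsection~\ref{sec::words}, with $W_1=(\fm^2\otimes E)\oplus(\fm\otimes E')$ and $W_2=(T_+(Q)\otimes E)\oplus(T(Q)\otimes E')$. For $\zeta\in Z\otimes C$, let $\zeta_*$ be the map which multiplies every $Q$-leg by $\zeta$. Let $\widehat N$ be the $\cA$-module generated by all $\zeta_*(\gr N)$. It is stable under the monoid $\End(Z)\otimes C$ and under $\fgl(Y)\otimes\fm$, so it is a submodule in the sense of Subsection~\ref{sec::words}. For $Z=\Bbbk$, Newton's formulas express $\zeta_*$ on each graded component through the derivations above. Hence $\widehat N|_{Z=\Bbbk}=\gr N$.

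Assertion (a) and the bound on the number of inner legs now follow from Lemma~\ref{lem::words}. That lemma also bounds the $Y$-degree of $\Tor_j^{\cA_Y}(\gr N,\Bbbk)$, and hence of $\Tor_j^{\cA_Y}(N,\Bbbk)$. Finally, $\cG'=\cA_Y\otimes\Sym\fa_0$, where $\fa_0$ has degree zero in $Y$. Therefore $\Tor_j^{\cG'}(N,\Bbbk)$ is built from subquotients of the spaces $\Lambda^{j-i}\fa_0\otimes\Tor_i^{\cA_Y}(N,\Bbbk)$, $i\le j$. This proves (b).
\end{proof}

\subsection{A uniform vanishing theorem}\label{sec::vanishing}
A submodule $N$ of a fibre module defines a homogeneous bundle $\cN$ on $\Gr$ for every $V$. The algebra $\cU$ acts on its cohomology.

\begin{proposition}\label{prp::vanishing}
For every submodule $N$ of a fibre module there is a number $c$, independent of $V$, such that for all $w\ge c$:
\begin{enumerate}[label=(\roman*)]
\item $H^q(\Gr,\cN(w))=0$ for $q>0$;
\item the $\cU$-module $H^0(\Gr,\cN(w))$ is generated by sections with at most $c$ inner legs.
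\end{enumerate}
\end{proposition}
\begin{proof}
The conjunction of (i) and (ii) is preserved by extensions and by direct summands of $P$-equivariant graded $\cG$-modules.

First, let us reduce to separated submodules. Put $I_r=(\Bbbk+YA)^{\otimes r}$, acting on the $r$ legs $\Omega$. An element $u\in YA$ kills all other legs, so that $D_u=\sum_{i=1}^ru^{(i)}$. Hence $N$ is stable under $I_r^{S_r}$. Let $\widetilde N\subset\bigoplus_{\sigma\in S_r}M$ be spanned by the vectors $(\sigma(u)f)_\sigma$, with $u\in I_r$ and $f\in N$. The diagonal embedding and the averaging map make $N$ a direct summand of $\widetilde N$. Filtering $\widetilde N$ by the vanishing of successive coordinates, we obtain quotients which are separated submodules of $M$.

Second, let us reduce to the case where all legs $\Omega$ are free. We use induction on the number of legs which are not. Let $N$ be separated and let the $i$-th leg be non-free. Put $N^\sharp=A^{(i)}N$ and $I=(YA)^{(i)}$, so that $IN^\sharp\subset N$. The Rees module $\bigoplus_mI^mM$ is a quotient of $M\otimes\Sym Y$. By Lemma~\ref{lem::fibre}(a), its submodule $\bigoplus_m(N^\sharp\cap I^mM)$ is finitely generated. Only multiplication by $\Sym Y$ changes $m$. So for large $m$ we have $N^\sharp\cap I^mM\subset IN^\sharp\subset N$, that is,
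$$
N\cap I^mM=N^\sharp\cap I^mM .
$$
For this submodule the $i$-th leg is free. The quotient of $N$ by it is filtered by submodules of the fibre modules $I^jM/I^{j+1}M$, $j<m$, in which the $i$-th leg is replaced by $\Sym^jY\otimes\Omega^\circ$. All these submodules are separated, and the legs which were free remain free. Thus the induction hypothesis applies to them.

Finally, let all legs $\Omega$ be free. The action of $A^{\otimes r}$ does not change the number of inner legs, so we may include it in $B$ by enlarging $E_0$. Let $g$ be as in Lemma~\ref{lem::fibre}(b). The bundle $X_j$ with fibre $\Tor_j^{\cG}(N,\Bbbk)$ is polynomial in $Q$ and $Y$, and so it has size at most $g(j+1)$.

Consider the Koszul complex $\mathbb K=\cN\otimes\Lambda^\bullet\fu$, which is bounded in each polynomial degree. The subbundle $K\subset\fu\otimes\cO$ acts on $\cN$ by zero. Hence $\mathbb K$ has a filtration whose associated graded complex has homology $\Lambda^sK\otimes X_j$ in homological degree $s+j$. This bundle is a direct summand of $K^{\otimes s}\otimes X_j$, which has a left resolution with $i$-th term of size at most $i+2s+g(j+1)$. For $q\ge\max(1,s+j)$ this number is at most $(2g+2)(q+i)$. So Lemma~\ref{lem::Bott} gives
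$$
H^q\bigl((\Lambda^sK\otimes X_j)(w)\bigr)=0\qquad\text{for }q\ge\max(1,s+j),\quad w>n(2g+2).
$$
For such $w$ the hypercohomology $\mathbb H^q(\mathbb K(w))$ therefore vanishes for $q>0$, and $\mathbb H^0(\mathbb K(w))$ is a subquotient of $H^0(X_0(w))$.

On the other hand, $R\Gamma(\mathbb K(w))=R\Gamma(\cN(w))\otimes^{\mathbb L}_{\cU}\Bbbk$. If $q$ is the largest index with $H^q(\cN(w))\ne0$, then $\mathbb H^q(\mathbb K(w))=H^q(\cN(w))\otimes_{\cU}\Bbbk$, which is nonzero by the graded Nakayama lemma. This proves (i). It also shows that $H^0(\cN(w))\otimes_\cU\Bbbk$ is a subquotient of $H^0(X_0(w))$, which involves at most $g$ inner legs. This proves (ii).
\end{proof}

Put $X=V^{\otimes p}\otimes T^{\otimes r}$ and
$$
\cH=\bigoplus_{w>4n}\cH_w,\qquad \cH_w=H^0\bigl(\Gr,(\cG\otimes X)(w)\bigr).
$$
By Lemma~\ref{lem::sections}, $\cH_w$ is a quotient of the functor $\cP_w\otimes\cU\otimes X$. A submodule of $\cH$ is a subfunctor which is graded by $w$ and by the number of inner legs, and is stable under $\cP\otimes\cU$ and all $D_\phi$.

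\begin{corollary}\label{cor::twist}
For every ascending chain of submodules of $\cH$ there is $c$ such that the chain stabilizes in $\bigoplus_{w\ge c}\cH_w$.
\end{corollary}
\begin{proof}
Let $N$ be the union of the chain. The values at the base point of its elements span a submodule $N^\circ$ of the fibre module $\cG\otimes V^{\otimes p}\otimes\Omega^{\otimes r}$. The corresponding bundle $\cN$ is the sheaf associated with the graded $\cP$-module $N$. Let $c$ be given by Proposition~\ref{prp::vanishing}, and put $\overline N=\bigoplus_{w>4n}H^0(\cN(w))\supset N$.

This is a subfunctor of $\cH$. Indeed, an element of $\cH(V)$ lies in $\overline N(V)$ if and only if its image under every linear map $V\to Q\oplus Y$ has value in $N^\circ(Y)$ at the base point: it suffices to test the dense set of maps which are surjective onto $Q$.

Apply Lemma~\ref{lem::bounded} to the part of $\cH$ with at most $c$ inner legs. Evaluated on $V_0$, this part of $\overline N/N$ is a finitely generated module whose elements are killed by powers of $\cP_1$. So it vanishes in all degrees $w\ge c'$, for some $c'\ge c$, and then it does so for every $V$. By Proposition~\ref{prp::vanishing}(ii), $\bigoplus_{w\ge c'}N_w$ is generated over $\cU$ by its part with at most $c$ inner legs. The chain stabilizes in this part, again by Lemma~\ref{lem::bounded}.
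\end{proof}

\subsection{The Rees module and the proof of Theorem~\ref{thm::main}}\label{sec::Rees}
Let $M=\cS_n\otimes X$ with $X=V^{\otimes p}\otimes T^{\otimes r}$. Since $\cS_0=B$, the case $n=0$ is contained in Lemma~\ref{lem::bounded}. Let $n\ge1$, and let $J$ be the image of $J_n$ in $\cS_n$, so that $\cS_n/J=\cS_{n-1}$.

First, let us show that $M/J^cM$ is Noetherian for every $c$. The determinant~\eqref{eq::det} is multilinear in the $x_a$ and $t_b$, and $D_\phi$ acts on it through the $t_b$. Hence $J^wM/J^{w+1}M$ is a quotient of $\cS_{n-1}\otimes(V\otimes T\otimes E)^{\otimes nw}\otimes X$, compatibly with all operators. The latter is a finite direct sum of standard modules over $\cS_{n-1}$, which are Noetherian by induction.

Second, let us compare the powers of $J$ with $\cH$. Take $E'=E\otimes\langle\xi_1,\ldots,\xi_n\rangle$. The group $\GL_n$ acts on $E'$ and on $\cP\subset R$. Define a $\GL_n$-equivariant homomorphism
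$$
\psi:\cP\otimes\cU\to B\otimes\Sym_R(T_{R,+}\otimes E)
$$
by the natural maps on $\cP$, $B$ and $T_+\otimes E$, and by $t\otimes e\otimes\xi_i\mapsto\xi_it\otimes e$ on $T\otimes E'$. It commutes with all $D_\phi$.

The map $\psi$ kills the relations of Lemma~\ref{lem::sections}. To see this, let $\iota_i$ be the contraction with $a_i$ on $R\otimes C\otimes\Lambda^\bullet V$, and put $\partial=\sum_i\xi_i\iota_i$. The relations involve the elements $\iota_1\cdots\iota_n\omega$, where $\omega\in\Lambda^{n+1}V$ or $\omega\in\Lambda^{n+2}V$. In the first case this element acts on $T_R$ as multiplication by $\partial\iota_1\cdots\iota_n\omega=0$. In the second case
$$
\xi_i\,\iota_1\cdots\iota_n\omega=\pm\partial\Bigl(\prod_{j\ne i}\iota_j\,\omega\Bigr)\in\partial(R\otimes\Lambda^3V),
$$
which is zero in $T_R$ by the Jacobi relations.

By Lemma~\ref{lem::invariants}, we thus obtain maps $\psi:\cH_w^{\GL_n}\to M$ for $w>4n$. By the first fundamental theorem, $(\cP_w\otimes\Sym(T\otimes E'))^{\GL_n}$ is spanned by products of $w$ elements $\det(a_i(x_a))\cdot\det(t_b\otimes\xi_i)$. The map $\psi$ sends such an element to $\det(x_at_b)$. Therefore $\psi(\cH_w^{\GL_n})=J^wM$.

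Finally, let $N\subset M$ be a submodule. The preimages of $N\cap J^wM$ in the spaces $\cH_w^{\GL_n}$ form a module over $(\cP\otimes\cU)^{\GL_n}$, which is graded by the number of inner legs and is stable under all $D_\phi$. By Lemma~\ref{lem::Reynolds}, it is the space of invariants of the submodule of $\cH$ which it generates. So Corollary~\ref{cor::twist} shows that for every ascending chain $N_1\subset N_2\subset\cdots$ in $M$ there is $c$ such that the intersections $N_i\cap J^cM$ stabilize. The images of $N_i$ in $M/J^cM$ stabilize by the first step. Hence the chain stabilizes, and Theorem~\ref{thm::main} is proved.\hfill$\Box$

\section{Applications}\label{sec::appl}

From now on $V$ has countable dimension, $F$ is the free Lie algebra on $V$, and $L=F/F''$. By $\End(F)$ and $\End(L)$ we mean the monoids of Lie algebra endomorphisms. A subspace stable under $\End(L)$ is the value of a subfunctor, and it is stable under the derivations of $L$.

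\subsection{The symmetric algebra of the free metabelian Lie algebra}
Let $\Pf_m\subset\Sym L$ be the ideal generated by the Pfaffians of the matrices $([u_a,u_b])_{1\le a,b\le2m}$, $u_a\in L$. Put $\Sigma=(\Sym L/\Pf_m)^{\otimes j}$.

\begin{proposition}\label{prp::Sym}
The $\End(L)$-stable $\Sigma$-submodules of $\Sigma\otimes L^{\otimes r}$ satisfy the ascending chain condition. So do the $\End(L)$-stable $\Sigma^{S_j}$-submodules.
\end{proposition}
\begin{proof}
Give the summands of $L=V\oplus T_0\oplus T_+$ the weights $0$, $1$, $\sqrt2$, and pass to the terms of lowest weight. These form a subspace graded by the number of factors $T_+$. A derivation which sends $V$ to $T$ raises the weight of $V$ and of $T_0$, and it acts on $T_+$ by the corresponding $\phi\in\cE$. So the lowest terms of a submodule are stable under all $D_\phi$, where only the factors $T_+$ are regarded as legs.

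Put $E=\Bbbk^j$. In each of the $j$ tensor factors of $\Sigma$ we have the following two families of homogeneous relations. Taking all $u_a$ in $V$, we get the Pfaffians of size $2m$ in $\Sym T_0$. Taking for the $u_a$ elements $x_1,\ldots,x_m\in V$ and $t_1,\ldots,t_m\in T$, we get $\det(x_at_b)$, because $[T,T]=0$.

Among $jm$ columns, each belonging to one of the $j$ tensor factors, some $m$ belong to the same factor. So by Laplace expansion the second family generates an ideal containing $J_{jm}$. The quotient of $\Sym\Lambda^2V$ by the first family is the algebra of $\mathsf{Sp}_{2m-2}$-invariants in $\Sym(V\otimes\Bbbk^{2m-2})$.

Thus $\gr\Sigma$ is a quotient of $\cS_{jm-1}^{\,G}$, for a suitable $E_0$ and the group $G=\mathsf{Sp}_{2m-2}^{\,j}$ acting on $E_0$. (For $j=0$ use $\cS_0$ instead.) Since $T_0\subset V^{\otimes2}$ and $T_+\subset T$, the space $\gr L^{\otimes r}$ embeds in a finite direct sum of spaces $V^{\otimes p}\otimes T^{\otimes r'}$. The first assertion follows from Lemma~\ref{lem::Reynolds} and Theorem~\ref{thm::main}.

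For the second assertion, let $u\in\Sigma$ be a linear form. Expanding $\prod_{\sigma\in S_j}(u-\sigma u)=0$, we see that $u^{j!}$ lies in the ideal generated by the invariants of positive degree. By polarization, so does every product of $j!$ linear forms. Hence $\Sigma$ is generated over $\Sigma^{S_j}$ in degrees less than $j!$. So $\Sigma\otimes L^{\otimes r}$ is a quotient of $\Sigma^{S_j}\otimes X$, where $X$ is a finite direct sum of tensor powers of $L$. Apply Lemma~\ref{lem::Reynolds} to $\Sigma\otimes X$, with $S_j$ acting on $\Sigma$ only.
\end{proof}

Let $U=U(L)$, and let $\overline U$ be its quotient by the two-sided ideal generated by the values of $\St_{2m}$ on $L$. We have
\begin{equation}\label{eq::St}
\St_{2m}(u_1,\ldots,u_{2m})=2^{-m}\sum_{\sigma}\operatorname{sgn}(\sigma)[u_{\sigma(1)},u_{\sigma(2)}]\cdots[u_{\sigma(2m-1)},u_{\sigma(2m)}].
\end{equation}
The brackets commute in $U$, so the right-hand side is $m!$ times a Pfaffian. Hence, for the PBW filtration, $\gr\overline U$ is a quotient of $\Sym L/\Pf_m$.

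\subsection{The relation module}
Put $T_{\mathrm{rel}}=F''/F'''$. Let $d:F\to U\otimes V$ be the cocycle with $dv=1\otimes v$, and let $\partial:U\otimes V\to U$ be the multiplication. The Magnus embedding theorem for Lie algebras (see~\cite{Bah}) states that $d$ induces an exact sequence of left $U$-modules
\begin{equation}\label{eq::Magnus}
0\to T_{\mathrm{rel}}\xrightarrow{\ d\ }U\otimes V\xrightarrow{\ \partial\ }U\to\Bbbk\to0 .
\end{equation}
Put $\overline T_{\mathrm{rel}}=\overline U\otimes_UT_{\mathrm{rel}}$. It has no natural right $U$-action. In the next proof we realize it as a retract of a module which has one.

\begin{proposition}\label{prp::rel}
The $\End(F)$-stable subspaces of $\overline T_{\mathrm{rel}}^{\,\otimes j}\otimes L^{\otimes r}$ satisfy the ascending chain condition.
\end{proposition}
\begin{proof}
First, let us describe the action of $\End(F)$ on $T_{\mathrm{rel}}$. An endomorphism $\tilde f$ lifting $f\in\End(L)$ acts by the restriction of the $f$-semilinear map $h$ of $U\otimes V$ with $h(dv)=d\tilde f(v)$. Conversely, \emph{every} $f$-semilinear map $h$ with $\partial h=f\partial$ arises in this way. Indeed, for any lift $\tilde f$ the difference $h(dv)-d\tilde f(v)$ lies in $d(F'')$ by~\eqref{eq::Magnus}, and we can correct $\tilde f(v)$ accordingly.

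Second, consider the Chevalley--Eilenberg resolution
$$
U\otimes\Lambda^2L\to U\otimes L\xrightarrow{\ \partial\ }U\to\Bbbk\to0,
$$
and let $T^\sharp=\ker\partial\subset U\otimes L$. The monoid $\End(L)$ acts on this complex. There is also a right action $\rho$ of $U$, which commutes with the differential and with the left action:
$$
\rho(x)(u\otimes\omega)=ux\otimes\omega-u\otimes x\cdot\omega,\qquad x\in L .
$$
The operators $\rho(a)f$, with $f\in\End(L)$ and $a\in1+U_+$, form a monoid $\Gamma$. It acts on $L$ through $f$.

Let $\iota:U\otimes V\to U\otimes L$ be the inclusion. Choose a linear section $s:L\to F$ which is the identity on $V$, and put $\pi(u\otimes x)=u\,d(sx)$. The maps $\iota$ and $\pi$ are $U$-linear, they commute with $\partial$, and $\pi\iota=1$. So they make $T_{\mathrm{rel}}$ a retract of $T^\sharp$. For $\gamma=\rho(a)f\in\Gamma$ write $a-1=\partial\theta$ with $\theta\in U\otimes V$, and put
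$$
h(\omega)=\pi\gamma\iota(\omega)-f(\partial\omega)\,\theta .
$$
This map is $f$-semilinear, it satisfies $\partial h=f\partial$, and it agrees with $\pi\gamma\iota$ on $T_{\mathrm{rel}}$. By the first step, $\pi\gamma\iota$ acts on $T_{\mathrm{rel}}$ as an endomorphism of $F$ lifting $f$.

All these maps remain defined after tensoring with $\overline U$. Hence an $\End(F)$-stable subspace $N\subset\overline T_{\mathrm{rel}}^{\,\otimes j}\otimes L^{\otimes r}$ is recovered, by applying $\pi$ in each of the $j$ factors, from the $\Gamma$-stable subspace generated by $\iota(N)$. Moreover, $T^\sharp$ is a quotient of $U\otimes\Lambda^2L$. So it suffices to prove the ascending chain condition for the $\Gamma$-stable subspaces of
$$
(\overline U\otimes\Lambda^2L)^{\otimes j}\otimes L^{\otimes r}.
$$

Finally, such a subspace is stable under $\rho(1+ta)^{\otimes j}$ for all $t\in\Bbbk$ and $a\in U_+$, and therefore under $\sum_i\rho(a)^{(i)}$. For the PBW filtration on $\overline U^{\otimes j}$, the leading term of this operator is multiplication by $\sum_i\bar a^{(i)}$, where $\bar a$ is the symbol of $a$. These elements generate $\Sigma^{S_j}$. Thus the leading terms form an $\End(L)$-stable $\Sigma^{S_j}$-submodule of a subquotient of $\Sigma\otimes L^{\otimes(2j+r)}$, and Proposition~\ref{prp::Sym} applies.
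\end{proof}

\subsection{Specht's problem}

\begin{theorem}\label{thm::free}
For all $c,m,r$, the $\End(F)$-stable subspaces of $F_{c,m}^{\otimes r}$ satisfy the ascending chain condition.
\end{theorem}
\begin{proof}
Put $\fn=F_{c,m}''$, and filter $F_{c,m}$ by the lower central series of $\fn$. This filtration is finite. The top quotient $F_{c,m}/\fn$ is a quotient of $L$. The standard identity shows that $\fn/[\fn,\fn]$ is a quotient of $\overline T_{\mathrm{rel}}$. So $\gamma_i(\fn)/\gamma_{i+1}(\fn)$ is a quotient of $\overline T_{\mathrm{rel}}^{\,\otimes i}$. Hence $F_{c,m}^{\otimes r}$ has a finite $\End(F)$-stable filtration by quotients of the spaces of Proposition~\ref{prp::rel}.
\end{proof}

\begin{corollary}\label{cor::basis}
Let $\fg$ satisfy a standard identity, and let $\fg''$ be nilpotent. Then the variety generated by $\fg$ and all its subvarieties are finitely based.
\end{corollary}
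\begin{proof}
A standard identity implies those of higher degree. So the ideal of identities of any of these varieties contains the kernel of $F\to F_{c,m}$ for some $c,m$. This kernel is generated by two identities. By Theorem~\ref{thm::free} with $r=1$, every verbal ideal containing it is generated by finitely many more.
\end{proof}

\begin{corollary}\label{cor::fg}
The conclusion of Corollary~\ref{cor::basis} holds if $\fg''$ is nilpotent and either $\dim\fg/\fg'<\infty$ or $\fg\subset\cW_n$. In particular, it holds for all finitely generated solvable Lie algebras of derived length three.
\end{corollary}
\begin{proof}
It suffices to find a standard identity. Let $e=\dim\fg/\fg'$ be finite. The bracket of $\fg/\fg''$ vanishes on a subspace of codimension $e$, so its Pfaffians of size $2e+2$ are zero. By~\eqref{eq::St}, $\St_{2e+2}$ acts by zero on every $\fg/\fg''$-module. Since $\fg''$ is nilpotent, the adjoint module has a filtration of some finite length $l$ whose quotients are $\fg/\fg''$-modules. The polynomial $\St_{(2e+2)l}$ is a linear combination of products of $l$ polynomials $\St_{2e+2}$, and so it acts on $\fg$ by zero.

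The algebra $\cW_n$ is well known to satisfy a standard identity. Indeed, it is graded in degrees at least $-1$, with finite-dimensional components. For large $k$, any $k$ independent homogeneous fields have total degree at least $1$. So the vector field $\St_k(\operatorname{ad}x_1,\ldots,\operatorname{ad}x_k)y$ always vanishes at the origin. By translation invariance it vanishes everywhere.
\end{proof}

The same results give a finite basis theorem for representations. Recall that the \emph{weak identities} of a representation of a Lie algebra $\fg$ are the elements of $U(F)$ which act by zero under all homomorphisms $F\to\fg$. Their consequences are obtained by Lie substitutions and by multiplication on either side.

\begin{corollary}
Every representation of a finitely generated metabelian Lie algebra, of any dimension, has a finite basis of weak identities.
\end{corollary}
\begin{proof}
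By the preceding proof, the weak identities include $[[x_1,x_2],[x_3,x_4]]$ and some $\St_{2m}$. Modulo these two they form an $\End(L)$-stable ideal of $\overline U$. Pass to PBW symbols and apply Proposition~\ref{prp::Sym} with $j=1$ and $r=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bah} Yu.\,A. Bahturin, \emph{Identical Relations in Lie Algebras}, 2nd ed., De Gruyter Expositions in Mathematics 68, 2021.

\bibitem{Cohen} D.\,E. Cohen, On the laws of a metabelian variety, \emph{J. Algebra} 5 (1967), 267--273.

\bibitem{DPWZ} V. Dotsenko, A. Petukhov, H. Wang, B. Zhang, Lie and weak identities of polynomial vector fields on the line, arXiv:2612.49046.

\bibitem{Drensky} V. Drensky, Finite basis problem for varieties of algebraic systems, arXiv:2602.18805.

\bibitem{FKK} B. Feigin, A. Kanel-Belov, A. Khoroshkin, On Noetherianity of tensor modules and homology of subalgebras of vector fields, arXiv:2211.08510.

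\bibitem{Higman} G. Higman, Ordering by divisibility in abstract algebras, \emph{Proc. London Math. Soc.} (3) 2 (1952), 326--336.

\bibitem{Ilt} A.\,V. Iltyakov, On finite basis of identities of Lie algebra representations, \emph{Nova J. Algebra Geom.} 1 (1992), 207--259.

\bibitem{Kemer} A.\,R. Kemer, Finite basability of identities of associative algebras, \emph{Algebra i Logika} 26 (1987), 597--641.

\bibitem{Kho} A. Khoroshkin, Commutative bishuffle algebras and pattern avoidance, arXiv:2611.29782.

\bibitem{Kras} A.\,N. Krasil'nikov, The finite basis property for certain varieties of Lie algebras, \emph{Vestnik Moskov. Univ. Ser. I Mat. Mekh.} (1982), no.~2, 34--38.

\bibitem{NR} U. Nagel, T. R\"omer, FI- and OI-modules with varying coefficients, arXiv:1710.09247.

\bibitem{SS} S.\,V. Sam, A. Snowden, GL-equivariant modules over polynomial rings in infinitely many variables. II, \emph{Forum Math. Sigma} 7 (2019), e5.

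\bibitem{Weyman} J. Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge Tracts in Mathematics 149, 2003.

\bibitem{Zaicev} M.\,V. Zaicev, Varieties of affine Kac--Moody algebras, \emph{Math. Notes} 62 (1997), 80--86.

\end{thebibliography}

\end{document}
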